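# The Exact Asymptotic Number of Iterations for Capacity-Approaching LDPC Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic minimum number of message-passing iterations for low-density parity-check (LDPC) ensembles that achieve a fraction $1-\varepsilon$ of the capacity of a binary erasure channel with erasure probability $p$. For every fixed target bit erasure probability $P_{\rm b}\in(0,p)$, this minimum is asymptotic to $4pw/((1-p)\varepsilon)$, where $w\in(0,1)$ solves $w(1-\ln w)=1-P_{\rm b}/p$. The lower bound needs no hypothesis on degree-2 variable nodes, and is asymptotically at least four times the bound of Sason and Wiechman. It is attained by ensembles whose graph density is also asymptotically minimal. The same lower bound holds for every binary-input symmetric channel of the same capacity, and the erasure channel is the only one that attains it. For arbitrarily small targets, the minimum on the erasure channel is $\Theta(1/\varepsilon+\log^*(1/P_{\rm b}))$.

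## 1. Introduction

Irregular LDPC ensembles achieve the capacity of the binary erasure channel (BEC) under message-passing decoding [1], [2], [3]. At a fraction $1-\varepsilon$ of capacity, the number of edges per information bit must grow like $\ln\frac1\varepsilon$, and this growth suffices [2], [4]. The other basic cost is the number of iterations, which Khandekar and McEliece conjectured to scale like $1/\varepsilon$ [5], [6].

Sason and Wiechman [7, Theorem 1] proved a lower bound of this form. If a fraction $L_2$ of the variable nodes have degree 2 and $P_{\rm b}<pL_2$, then reaching bit erasure probability $P_{\rm b}$ takes

$$l\ \ge\ \frac{2}{1-p}\Bigl(\sqrt{pL_2}-\sqrt{P_{\rm b}}\Bigr)^2\frac1\varepsilon \tag{1}$$

iterations. The dependence on $L_2$ is a real restriction. Kudekar and Urbanke [8], following work of Mergen described there, construct capacity-approaching ensembles without degree-2 variable nodes, for which (1) gives nothing.

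In the other direction, Khandekar [6, Theorem 3.5] outlined an argument for $O(1/\varepsilon)$ iterations; its implicit assumptions are discussed in [7, Section 5]. Ma and Yang [9] and Jamali et al. [10] approximated the number of iterations and optimized the degree distributions numerically. For general symmetric channels, the $1/\varepsilon$ scaling was suggested on the basis of a matching condition in [11].

This paper replaces (1) by an asymptotically exact bound. Two ingredients come from [7]: charging each iteration to the area between the decoding curves [12], and applying the Cauchy–Schwarz inequality to the step lengths. The new step is to split the area by check degree and to combine consecutive iterations into a perfect square. This gives a one-dimensional problem whose extremal solution also shows how to design the ensemble. For general channels we express the area through the potential of [13], interpolating between successive message laws as in [8].

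Section 2 gives the background and notation. Section 3 states and discusses the results, Section 4 proves them, and Section 5 summarizes. Two technical lemmas are proved in the appendices.

## 2. Preliminaries

### 2.1 Ensembles and density evolution

Let $L(x)=\sum_{i\ge1}L_ix^i$ and $\Gamma(x)=\sum_{d\ge1}\Gamma_dx^d$ be the variable and check degree distributions from the node perspective, with finite means $a_{\rm L}$ and $a_{\rm R}$. The edge distributions are $\lambda=L'/a_{\rm L}$ and $\rho=\Gamma'/a_{\rm R}$, and the design rate is $R=1-a_{\rm L}/a_{\rm R}$. For a channel of capacity $C\in(0,1)$, put

$$p=1-C,\qquad r=1-R,\qquad \delta=C-R=r-p .$$

As in [7], we use the flooding schedule and let the block length tend to infinity. On the BEC, the message erasure probabilities and the bit erasure probability $P_t$ satisfy

$$x_0=p,\qquad y_t=1-\rho(1-x_t),\qquad x_{t+1}=p\lambda(y_t),\qquad P_t=pL(y_t).$$

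### 2.2 Symmetric channels

Let $\mathsf c$ be a memoryless binary-input output-symmetric (MBIOS) channel. For a symmetric law $\mathsf x$ of a log-likelihood ratio $\ell$, let $U=|\tanh(\ell/2)|$ and $m_j(\mathsf x)=\mathbb E U^{2j}$. Write $H(\mathsf x)=\mathbb E\,h_2(\frac{1-U}2)$ for its entropy, so that $H(\mathsf c)=p$, and write $\circledast$ for convolution. We use the following standard facts [14, Ch. 4], [13].

* With the weights $\gamma_j=1/(2j(2j-1)\ln2)$, which sum to one,
$$H(\mathsf x\circledast\mathsf y)=\sum_{j\ge1}\gamma_j\,(1-m_j(\mathsf x))(1-m_j(\mathsf y)). \tag{2}$$
* Density evolution is given by $\mathsf x_0=\mathsf c$, $m_j(\mathsf y_t)=\rho(m_j(\mathsf x_t))$ and $\mathsf x_{t+1}=\mathsf c\circledast\lambda(\mathsf y_t)$, where powers are taken under $\circledast$.
* Both sequences improve with $t$ in the degradation order. Mixtures and convolution preserve this order. Degradation cannot increase the mean of a nondecreasing convex function of $U$.

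Put $P_t=H(\mathsf c\circledast L(\mathsf y_t))$. On the BEC this is the bit erasure probability, and $m_j(\mathsf x_t)=1-x_t$ for all $j$. In general, a bit error probability $P_{\rm e}$ corresponds to $2P_{\rm e}\le P_t\le h_2(P_{\rm e})$.

**Definition 1.** An ensemble is *$\varepsilon$-admissible* for $\mathsf c$ if $R\ge(1-\varepsilon)C$ and $P_t\to0$. For $0<P_{\rm b}<p$, its number of iterations $l$ is the least $l\ge1$ with $P_{l-1}\le P_{\rm b}$. The minimum of $l$ over all $\varepsilon$-admissible ensembles is denoted by $l^*(\varepsilon,\mathsf c,P_{\rm b})$.

### 2.3 Notation

The function $\psi(w)=w(1-\ln w)$ is an increasing concave bijection of $[0,1]$. Its inverse is denoted by $\omega$. With $T_0=1$ and $T_{k+1}=e^{T_k}$, let $\log^*z=\min\{k:T_k\ge z\}$. Let $\mathcal H_N=\sum_{i\le N}1/i$.

For $0<\alpha<1$, we have $1-(1-y)^\alpha=\sum_{k\ge1}b_ky^k$, where

$$b_k=\frac\alpha k\prod_{i<k}\Bigl(1-\frac\alpha i\Bigr),\qquad \sum_{k\le N}b_k=1-\prod_{i\le N}\Bigl(1-\frac\alpha i\Bigr). \tag{3}$$

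Let $F$ be a power series with nonnegative coefficients and $F(1)>a$. Its *truncation* $[F]_a$ keeps the terms of lowest degree, reducing the last one if necessary, so that the coefficients sum to $a$.

Since binomial probabilities are at most one,

$$x\,\Gamma'(1-x)\le1,\qquad x^3L'''(1-x)\le6\qquad(0<x\le1). \tag{4}$$

## 3. Main Results

**Theorem 1 [Lower bound for the BEC].** Suppose that an LDPC ensemble satisfies $P_t\to0$ on a BEC with erasure probability $p$. Then, for every $P_{\rm b}\in(0,p)$,

$$\bigl(\sqrt l+6\bigr)^2\ \ge\ \frac{4(1-R)}{C-R}\left[\omega\!\left(\frac{p-P_{\rm b}}{1-R}\right)-\sum_d\frac{\Gamma_d}{d}\right]. \tag{5}$$

If the ensemble is $\varepsilon$-admissible, then $\sum_d\Gamma_d/d=O(1/\ln\frac1\varepsilon)$. Hence, as $\varepsilon\to0$, uniformly over these ensembles and over $P_{\rm b}$,

$$l\ \ge\ \frac{4p}{(1-p)\,\varepsilon}\Bigl[\omega\Bigl(1-\frac{P_{\rm b}}p\Bigr)-o(1)\Bigr]. \tag{6}$$

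**Theorem 2 [Achievability for the BEC].** Fix $0<P_{\rm b}<p<1$. As $\varepsilon\to0$, there are $\varepsilon$-admissible check-regular ensembles, with finite maximal degrees, such that

$$l\le\frac{4p}{(1-p)\,\varepsilon}\Bigl[\omega\Bigl(1-\frac{P_{\rm b}}p\Bigr)+o(1)\Bigr],\qquad a_{\rm R}=(1+o(1))\frac{\ln\frac1\varepsilon}{\ln\frac1{1-p}} .$$

This check degree is asymptotically the smallest possible; see [2], [4], or (11) below. The two costs can therefore be minimized together.

**Corollary 1.** For fixed $0<P_{\rm b}<p<1$,

$$\boxed{\ \lim_{\varepsilon\to0}\ \varepsilon\, l^*(\varepsilon,\mathrm{BEC}(p),P_{\rm b})=\frac{4p}{1-p}\,\omega\Bigl(1-\frac{P_{\rm b}}p\Bigr).\ }$$

The minimum over $\varepsilon$-admissible ensembles of the number of iterations times the number of edges per information bit, $l\,a_{\rm L}/R$, is asymptotic to

$$\frac{4p^2\,\omega(1-P_{\rm b}/p)}{(1-p)^2\ln\frac1{1-p}}\cdot\frac1\varepsilon\ln\frac1\varepsilon .$$

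**Discussion 1 [Comparison with (1)].** The stability condition $p\lambda_2\rho'(1)\le1$ and the inequality $\rho'(1)\ge a_{\rm R}-1$ give

$$L_2=\frac{\lambda_2a_{\rm L}}2\le\frac{r\,a_{\rm R}}{2p(a_{\rm R}-1)}=\frac12+o(1).$$

Thus the coefficient of $p/((1-p)\varepsilon)$ in (1) is at most $(1-\sqrt{2P_{\rm b}/p})_+^2+o(1)$. On the other hand, $1-\psi(w)=\int_w^1\ln\frac1u\,du\ge(1-w)^2/2$, so $\omega(1-P_{\rm b}/p)\ge1-\sqrt{2P_{\rm b}/p}$.

Consequently, (6) is asymptotically at least four times (1) for every ensemble. It also covers $L_2=0$ and the range $pL_2\le P_{\rm b}<p$. For moderate $\varepsilon$, the correction terms in (5) can make (1) numerically larger.

**Theorem 3 [Only the BEC attains the bound].** For every MBIOS channel $\mathsf c$ of capacity $C\in(0,1)$ and every fixed $P_{\rm b}\in(0,1-C)$,

$$\liminf_{\varepsilon\to0}\ \varepsilon\,l^*(\varepsilon,\mathsf c,P_{\rm b})\ \ge\ \frac{4(1-C)}{C}\,\omega\Bigl(1-\frac{P_{\rm b}}{1-C}\Bigr).$$

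The inequality is strict unless $\mathsf c$ is a BEC.

For a target bit error probability $P_{\rm e}$, the theorem applies with $P_{\rm b}=h_2(P_{\rm e})$. The last result allows the target to decrease arbitrarily fast with $\varepsilon$.

**Theorem 4 [Arbitrarily small targets].** Fix $p\in(0,1)$. As $\varepsilon\to0$, uniformly over $P_{\rm b}\in(0,p)$,

$$\frac{p\,[\,4\,\omega(1-P_{\rm b}/p)-o(1)]}{(1-p)\,\varepsilon}\ \le\ l^*(\varepsilon,\mathrm{BEC}(p),P_{\rm b})-\log^*\frac1{P_{\rm b}}\ \le\ \frac{p\,[\,6+o(1)]}{(1-p)\,\varepsilon}.$$

**Discussion 2 [The role of the target].** For $P_{\rm b}\le p/2$, say, Theorem 4 gives $l^*=\Theta(1/\varepsilon+\log^*(1/P_{\rm b}))$. If $\varepsilon\log^*(1/P_{\rm b})\to\infty$, it gives $l^*\sim\log^*(1/P_{\rm b})$. The ensembles behind the upper bound depend on $P_{\rm b}$ and have very large degrees, so this theorem concerns latency and not graph density.

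## 4. Derivation of the Bounds

### 4.1 Proof of Theorem 1

The first lemma is stated for general channels, since Theorem 3 also uses it. Let $J$ and $D$ be independent, with $\Pr(J=j)=\gamma_j$ and $\Pr(D=d)=\Gamma_d$. Put

$$z_t=m_J(\mathsf x_t),\qquad f(z)=z^D .$$

The sequence $z_t$ is positive and nondecreasing. For $t\ge1$, define the nonnegative quantities

$$B_t=f(z_t)-f(z_{t-1})-f'(z_{t-1})(z_t-z_{t-1}),$$
$$Q_t=\bigl(f'(z_t)-f'(z_{t-1})\bigr)(z_{t+1}-z_t).$$

For $t\ge0$, with $\mathsf y_{-1}$ the uninformative message, define

$$\phi_t(s)=H\bigl(\mathsf c\circledast L((1-s)\mathsf y_{t-1}+s\mathsf y_t)\bigr),\qquad V_t=\phi_t(1)-\phi_t(0)-\phi_t'(0).$$

**Lemma 1.** Suppose that $P_t\to0$. Then $V_t\ge0$, and $\phi_t'(1)-\phi_t'(0)=r\,\mathbb EQ_t$ for $t\ge1$. Moreover,

$$r\,\mathbb E\Bigl[z_0^D+\sum_{t\ge1}B_t\Bigr]+\sum_{t\ge1}V_t\le\delta. \tag{7}$$

If $P_{l-1}\le P_{\rm b}$, then $W=z_{l-1}^{D-1}$ satisfies

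$$\mathbb E\,\psi(W)\ge\frac{p-P_{\rm b}}r . \tag{8}$$

*Proof.* Let $\mathsf x(s)=\mathsf c\circledast\lambda((1-s)\mathsf y_{t-1}+s\mathsf y_t)$, so that $\mathsf x(0)=\mathsf x_t$ and $\mathsf x(1)=\mathsf x_{t+1}$. Differentiating, and using (2) and $a_{\rm L}\rho=r\Gamma'$, gives

$$\phi_t'(s)=-r\,\mathbb E\Bigl[\bigl(1-m_J(\mathsf x(s))\bigr)\bigl(f'(z_t)-f'(z_{t-1})\bigr)\Bigr],$$

where $f'(z_{-1})$ is read as zero. This proves the formula for $\phi_t'(1)-\phi_t'(0)$. Since $\mathsf x(s)$ improves with $s$, the function $\phi_t$ is convex, and so $V_t\ge0$.

Consider the potential

$$\Phi_t=r\,\mathbb E\bigl[1-f(z_t)-(1-z_t)f'(z_t)\bigr]-P_t .$$

We have $\phi_t(1)=P_t$, $\phi_0(0)=p$, and $\phi_t(0)=P_{t-1}$ for $t\ge1$. The formula for $\phi_t'(0)$ therefore yields

$$\delta-\Phi_0=r\,\mathbb Ez_0^D+V_0,\qquad \Phi_{t-1}-\Phi_t=r\,\mathbb EB_t+V_t\quad(t\ge1).$$

By convexity of $f$, we have $\Phi_t\ge-P_t\to0$. Summing proves (7).

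Finally, $\Phi_{l-1}\le\delta$ says that $\mathbb E[f(z)+(1-z)f'(z)]\ge(p-P_{l-1})/r$ at $z=z_{l-1}$. The quantity in brackets equals $W(1+(D-1)(1-z))$, which is at most $\psi(W)$. ∎

The second lemma concerns a single value of $(J,D)$.

**Lemma 2.** Fix $J=j$ and $D=d\ge2$, and put $u_t=z_t^{d/2}$. For a set $\mathcal G\subseteq\{1,\dots,l-1\}$, let

$$S=z_0^d+\sum_{t\ge1}B_t+\frac12\sum_{t\in\mathcal G}Q_t,\qquad \Sigma=\sum_{1\le t<l,\ t\notin\mathcal G}(u_{t+1}-u_{t-1}).$$

Then

$$u_0^2+\sum_{t\ge1}(u_t-u_{t-1})^2\le S \tag{9}$$

and

$$(\sqrt l+6)\sqrt S\ \ge\ \sqrt{1-1/d}\,\bigl(2u_{l-1}-\Sigma\bigr). \tag{10}$$

*Proof.* See Appendix I. ∎

On the BEC, $\phi_t(s)=pL(y_{t-1}-s(y_{t-1}-y_t))$, so $\phi_t'$ is concave. Therefore

$$V_t=\int_0^1(\phi_t'(s)-\phi_t'(0))\,ds\ge\frac r2\,\mathbb EQ_t .$$

Taking $\mathcal G=\{1,\dots,l-1\}$, we obtain $r\,\mathbb ES\le\delta$ from (7).

For $z\in[0,1]$, the function $z^{d-1}-(1-1/d)z^d$ is nondecreasing and hence at most $1/d$. Thus (10) gives

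$$(\sqrt l+6)^2S\ge4(1-1/D)z_{l-1}^D\ge4(W-1/D),$$

which also holds trivially when $D=1$. By (8) and Jensen's inequality, $\mathbb EW\ge\omega((p-P_{\rm b})/r)$. Taking expectations proves (5).

Next, (7) gives $\mathbb E(1-p)^D\le\delta/r\le C\varepsilon/p$. By Jensen's inequality,

$$a_{\rm R}\ge\frac{\ln(p/(C\varepsilon))}{\ln\frac1{1-p}} . \tag{11}$$

By Markov's inequality, $D$ is smaller than half of the right-hand side of (11) with probability at most $\sqrt{C\varepsilon/p}$. Hence $\mathbb E[1/D]=O(1/\ln\frac1\varepsilon)$. Since $\omega$ is uniformly continuous, (6) follows. ∎

### 4.2 Proof of Theorem 2

We start from Shokrollahi's right-regular construction [2]. From its variable curve we subtract a margin that is approximately proportional to $(1-y)^{-1/2}$ until the target is reached. This is the profile that makes the Cauchy–Schwarz step in Lemma 2 tight.

**Construction.** Put $w=\omega(1-P_{\rm b}/p)$, fix $w'\in(w,1)$, and let $y_*=1-w'$. Choose a polynomial $q$ with $q(0)=0$, $q>0$ on $(0,1]$, $q\ge1$ on $[y_*,1]$, and

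$$I:=\int_0^1\frac{q(y)}{\sqrt{1-y}}\,dy\le2\sqrt{w'}+(w'-w).$$

Such a polynomial exists: apply the Weierstrass theorem to a positive continuous majorant of $y^{-1}\mathbf 1_{[y_*,1]}$ that is close to it in weighted integral, and multiply by $y$.

For a small $\eta>0$, set

$$K=\Bigl\lceil\frac1\eta\ln^2\frac1\eta\Bigr\rceil,\qquad N=K+\deg q,\qquad d=2+\Bigl\lceil\frac{\mathcal H_N}{\ln\frac1{1-p}}\Bigr\rceil,\qquad\alpha=\frac1{d-1}.$$

Write $(1-y)^{-1/2}=\sum_k\beta_ky^k$. The coefficients $\beta_k$ decrease and satisfy $\beta_k\le(k+1)^{-1/2}$. Let $A(y)=\sum_{k<K}\beta_ky^k$ and $g=qA$. Define

$$\rho(x)=x^{d-1},\qquad p\lambda(y)=\bigl[1-(1-y)^\alpha\bigr]_{p+\alpha\eta g(1)}-\alpha\eta\,g(y).$$

All asymptotics below refer to $\eta\to0$ with $q$ fixed.

**Validity.** Since $\eta g(1)=O(\eta\sqrt K)\to0$, the truncation is defined, and $\lambda(1)=1$. The choice of $d$ gives

$$\prod_{i\le N}(1-\alpha/i)\ge(1-\alpha)^{\mathcal H_N}\ge e^{-\mathcal H_N/(d-2)}\ge1-p .$$

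By (3), the truncation keeps $b_1,\dots,b_N$ in full, and $b_k\ge(1-p)\alpha/k$ for $k\le N$. The $k$th coefficient of $\alpha\eta g$ is $O(\alpha\eta k^{-1/2})$, and it vanishes for $k=0$ and for $k>N$. As $\eta\sqrt N\to0$, all coefficients of $\lambda$ are nonnegative.

**Rate.** We have $\int_0^1\rho=1/d=\int_0^1(1-(1-y)^\alpha)\,dy$. Hence

$$\frac\delta r=d\Bigl(\int_0^1\rho-p\int_0^1\lambda\Bigr)\le d\Bigl(\alpha\eta I+\sum_{k>N}\frac{b_k}{k+1}\Bigr)\le d\alpha\Bigl(\eta I+\frac1N\Bigr).$$

Thus $\delta\le(pI+o(1))\eta$.

**Number of iterations.** Since $1-(1-y_t)^\alpha=x_t$, we have

$$x_{t+1}\le x_t-\alpha\eta\,g(y_t).$$

The function $g$ is positive on $(0,1]$, so $x_t\to0$ and $P_t\to0$. With $s_t=-\ln(1-y_t)=-\alpha^{-1}\ln(1-x_t)$, it follows that $s_t-s_{t+1}\ge\eta g(y_t)$.

Because the $\beta_k$ decrease, $A(y)\ge(1-y^K)(1-y)^{-1/2}$. Also, $y^K=o(1)$ uniformly for $y\le1-\eta$, and $A$ is increasing. So, whenever $y_t\ge y_*$,

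$$(s_t-s_{t+1})\max\{e^{-s_t/2},\sqrt\eta\}\ge(1-o(1))\eta .$$

The maximum is nonincreasing in $s$, and $s_0=O(\ln\frac1\eta)$. If $y_t\ge y_*$, summing over the preceding steps therefore gives

$$(1-o(1))\,\eta t\le\int_{s_t}^{s_0}\max\{e^{-s/2},\sqrt\eta\}\,ds\le2\sqrt{w'}+o(1).$$

Hence $y_t<y_*$ for some $t\le(2\sqrt{w'}+o(1))/\eta$. Using $p\lambda(y)\le\alpha\ln\frac1{1-y}$, at that time

$$P_t\le a_{\rm L}\alpha\int_0^{y_*}\ln\frac1{1-y}\,dy=r\,d\alpha\,(1-\psi(w')).$$

The right-hand side tends to $p(1-\psi(w'))<P_{\rm b}$, so the target has been reached.

Now take $\eta=C\varepsilon/(pI(1+w'-w))$. For small $\varepsilon$ the ensemble is $\varepsilon$-admissible, $d\sim\ln\frac1\varepsilon/\ln\frac1{1-p}$, and

$$\limsup_{\varepsilon\to0}\varepsilon l\le\frac{2\sqrt{w'}\,pI\,(1+w'-w)}{C}.$$

Letting $w'\downarrow w$ sufficiently slowly proves the theorem. Corollary 1 follows by combining it with (6), (11) and $a_{\rm L}=ra_{\rm R}$. ∎

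### 4.3 Proof of Theorem 3

For a general channel we cannot use concavity of $\phi_t'$. The next lemma replaces it in iterations where the messages change little. Let $v_t=1-\mathbb E\sqrt{1-U^2}$ under the law $\mathsf y_t$. This sequence is nondecreasing and satisfies

$$0<m_1(\mathsf y_t)/2\le v_t\le m_1(\mathsf y_t).$$

**Lemma 3.** There is an absolute constant $K_0$ such that, for $t\ge1$,

$$V_t\ge\frac r2\,\mathbb EQ_t-K_0\Bigl(\frac{v_t-v_{t-1}}{v_{t-1}}\Bigr)^3 .$$

*Proof.* See Appendix II. ∎

Put $\Delta=C\varepsilon$. It suffices to consider $\varepsilon$-admissible ensembles with $l\le4/\Delta$, since $4/C$ exceeds the claimed bound. All estimates below are uniform over these ensembles. Choose

$$\mathcal G=\{1\le t<l:\ v_t\le(1+\Delta^{3/4})v_{t-1}\}.$$

By (7), Lemma 3 and $V_t\ge0$, the quantity $S$ of Lemma 2 satisfies

$$r\,\mathbb ES\le\Delta+K_0\,l\,\Delta^{9/4}=(1+o(1))\Delta . \tag{12}$$

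Also, (7) gives $\gamma_1\mathbb E\,m_1(\mathsf c)^D\le\Delta/p$, so $\mathbb E[1/D]=o(1)$.

**Few relevant iterations lie outside $\mathcal G$.** Fix $\sigma\in(0,1/4)$ and an integer $j_0$. Implied constants may depend on them. For $j\le j_0$ and $d\ge2$, consider the interval of times

$$\mathcal T_{j,d}=\{0\le t<l:\ \sigma\le u_t\le1-\sigma\}.$$

Let $t\in\mathcal T_{j,d}$ and $x=1-m_1(\mathsf x_t)$. The bounds on $u_t$ give $2\sigma\le d(1-z_t)\le2\ln\frac1\sigma$. Since $x\le1-z_t\le jx$,

$$2\sigma/j_0\le d\,x\le2\ln(1/\sigma). \tag{13}$$

Let $\mu(d)$ be the probability that $D$ lies in the dyadic interval $[2^i,2^{i+1})$ containing $d$. We have $(1-x)^{2d}\ge z_t^{2d}\ge\sigma^4$. Together with (4) and (13), this gives

$$\tfrac12\mu(d)\,d\,\sigma^4\ \le\ \Gamma'(1-x)=a_{\rm R}\,m_1(\mathsf y_t)\ \le\ \frac{j_0d}{2\sigma}.$$

Thus $v_t$ varies over $\mathcal T_{j,d}$ by a factor $O(1/\mu(d))$.

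Call $d$ *exceptional* if $\mu(d)<\Delta^2$ and $\mathcal T_{j,d}$ is nonempty for some $j\le j_0$. By (13), each time $t<l$ belongs to $\mathcal T_{j,d}$ only for degrees $d$ in $O(1)$ dyadic intervals. So $D$ is exceptional with probability $O(l\Delta^2)=o(1)$.

If $d$ is not exceptional, the number of times $t\notin\mathcal G$ with $t-1,t\in\mathcal T_{j,d}$ is at most

$$n_\Delta=O\bigl(\Delta^{-3/4}\ln(1/\Delta)\bigr)=o(1/\Delta),$$

because each such step multiplies $v$ by more than $1+\Delta^{3/4}$.

**The lower bound.** For $j\le j_0$ and nonexceptional $d\ge2$, we bound $\Sigma$ using (9).

* The terms with $u_{t-1}<\sigma$ contribute at most $2\sigma+3\sqrt S$, by telescoping.
* The terms with $u_t>1-\sigma$ contribute at most $2\sigma+\sqrt S$, also by telescoping.
* There are at most $n_\Delta$ other terms. By Cauchy–Schwarz they contribute at most $2\sqrt{n_\Delta S}$.

Substituting in (10) gives

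$$\bigl(\sqrt l+2\sqrt{n_\Delta}+10\bigr)^2S\ge4\Bigl(1-\frac1d\Bigr)(u_{l-1}-2\sigma)_+^2\ge4\Bigl(W-\frac1d-4\sigma\Bigr).$$

The resulting bound on $S$ is trivial for $d=1$. Take expectations, discard the cases in which $J>j_0$ or $D$ is exceptional, and apply (12). Letting $\sigma\to0$ and $j_0\to\infty$ after $\varepsilon\to0$, we obtain

$$C\varepsilon\,l\ge4p\,\mathbb EW-o(1). \tag{14}$$

By (8), $\mathbb EW\ge w-o(1)$, where $w=\omega(1-P_{\rm b}/p)\in(0,1)$. This proves the bound.

**Strictness.** Suppose that $C\varepsilon l\to4pw$ along some sequence of ensembles. Then (14) forces $\mathbb EW\to w$. Since $\psi''\le-1$, we have

$$\mathbb E\psi(W)\le\psi(\mathbb EW)-\tfrac12\operatorname{Var}W,$$

so (8) forces $\operatorname{Var}W\to0$. Conditioning on $J=1$ and on $J=2$, both $m_1(\mathsf x_{l-1})^{D-1}$ and $m_2(\mathsf x_{l-1})^{D-1}$ tend to $w$ in probability.

Combining two observations with values $a$ and $b$ of $U$ produces $U=(a+b)/(1+ab)\ge a$ with probability $(1+ab)/2$. For this outcome, $1-U^2=(1-a^2)(1-b^2)/(1+ab)^2$. The combined observation therefore satisfies

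$$\mathbb E[U^2(1-U^2)]\ge\tfrac14a^2(1-a^2)(1-b^2).$$

Put $\chi=(m_1(\mathsf c)-m_2(\mathsf c))/4$, which is positive unless $\mathsf c$ is a BEC. Averaging over $a$ and $b$ shows that every law $\mathsf x=\mathsf c\circledast\mathsf a$ satisfies

$$m_1(\mathsf x)-m_2(\mathsf x)\ge\chi(1-m_1(\mathsf a))\ge\chi(1-m_1(\mathsf x)).$$

By Bernoulli's inequality, $m_2(\mathsf x)\le m_1(\mathsf x)^{1+\chi}$. Applying this to $\mathsf x_{l-1}$ gives $w\le w^{1+\chi}$, so $\chi=0$. ∎

### 4.4 Proof of Theorem 4

**Lower bound.** We first show that one iteration can reduce the bit erasure probability by at most one exponential.

**Lemma 4.** On the BEC, if $R\ge0$, $a_{\rm R}\ge2$ and $P_t>0$, then $P_{t+1}\ge\exp(-5/P_t^2)$.

*Proof.* Write $P=P_t$, $y=y_t$, $x=x_{t+1}$ and $y'=y_{t+1}$. The degree distribution proportional to $L_iy^i$ has mean $\bar k=yL'(y)/L(y)=a_{\rm L}xy/P$. Jensen's inequality gives $P_{t+1}\ge P(y'/y)^{\bar k}$. By (4),

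$$\bar k\ln\frac y{y'}\le\frac{a_{\rm L}x(1-y')}{Py'}=\frac{r\,x\,\Gamma'(1-x)}{Py'}\le\frac1{Py'} .$$

The function $x\mapsto1-\rho(1-x)$ is increasing and concave, and it vanishes at zero. By (4) it is at least $1/2$ at $2/a_{\rm R}$. Since $a_{\rm R}x\ge a_{\rm L}x=pL'(y)\ge P$, we obtain $y'\ge P/4$. Hence $P_{t+1}\ge Pe^{-4/P^2}\ge e^{-5/P^2}$. ∎

By (11), the lemma applies for small $\varepsilon$. The sequence $Y_t=20/P_t^2$ then satisfies $Y_{t+1}\le20e^{Y_t/2}\le e^{Y_t}$, so $\log^*Y_t$ grows by at most one per iteration.

Fix a small $P_*>0$. For $P_{\rm b}\ge P_*$, the required bound follows from (6), because $\log^*(1/P_{\rm b})$ is bounded.

For $P_{\rm b}<P_*$, let $l_1$ be the number of iterations needed to reach $P_*$. By (6), $l_1\ge2$ for small $\varepsilon$, and then $P_{l_1-2}>P_*$. Therefore

$$l\ge l_1-1+\log^*(1/P_{\rm b})-\log^*(20/P_*^2).$$

Apply (6) to $l_1$, and let $P_*\to0$ after $\varepsilon\to0$. This proves the lower bound uniformly in $P_{\rm b}$.

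**Upper bound.** We perturb and truncate a pair of exactly matched curves. This general method appears in [3], and it is used in [8] for ensembles of large minimum degree.

For a small $\eta>0$, put $n=2\lceil\eta^{-2}\rceil$, and let $M\ge n$ be an integer. Define

$$F(u)=\ln\frac1{1-u}+\eta\sqrt{\frac u{1-u}},$$
$$\rho(z)=\Bigl[\frac1MF(z^n)\Bigr]_1,\qquad p\lambda(y)=\bigl[1-(1-y^M)^{1/n}\bigr]_p .$$

Since $n$ is even, $F(z^n)$ is a power series in $z$ with nonnegative coefficients.

*Decoding succeeds.* By (3), the coefficients of $F(z^n)/M$ dominate those of $\rho_0(z)=1-(1-z^n)^{1/M}$, which sum to one. The partial sums of the coefficients of $\rho$ therefore dominate those of $\rho_0$. Some of these inequalities are strict, since $\rho$ is a polynomial and $\rho_0$ is not. Summation by parts gives $\rho>\rho_0$ on $(0,1)$.

For $x\in(0,p]$ and $y=1-\rho(1-x)$, this says that $y^M<1-(1-x)^n$. Hence $p\lambda(y)<x$, and $P_t\to0$.

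*Rate.* We have

$$\int_0^1\rho\le\frac1{Mn}\int_0^1\frac{F(u)}u\,du=\frac{\pi^2/6+\pi\eta}{Mn}.$$

For small $\eta$ we have $\mathcal H_n/n\le p$, so the truncation defining $\lambda$ keeps its first $n$ terms. By (3) with $\alpha=1/n$,

$$p\int_0^1\lambda\ge\frac{1-\mathcal H_n/n}{(M+1)n}\Bigl(\frac{\pi^2}6-\frac1n\Bigr).$$

As $r=\int\rho/\int\lambda$, it follows that, uniformly in $M\ge n$,

$$\delta\le(6p/\pi+o(1))\,\eta. \tag{15}$$

*Number of iterations.* Define $\xi_t>0$ by

$$\frac{\xi_0^2}{1+\xi_0^2}=(1-p)^n,\qquad 1+\xi_{t+1}^2=(1+\xi_t^2)\,e^{\eta\xi_t}.$$

Density evolution satisfies

$$1-(1-x_{t+1})^n\le y_t^M\le e^{-M\rho(1-x_t)},$$

and $M\rho(z)\uparrow F(z^n)$ as $M\to\infty$. By monotonicity and induction on $t$,

$$\limsup_{M\to\infty}y_t^M\le\frac1{1+\xi_{t+1}^2}.$$

All variable degrees exceed $M$, so $P_t\le y_t^M$. For sufficiently large $M$, therefore, $l$ is at most the first index $t$ with $\xi_t^2\ge1/P_{\rm b}$.

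Fix a large constant $A_0$. The recursion implies $\xi_{t+1}^2\ge\xi_t^2+\eta\xi_t$ and $\xi_{t+1}\ge\xi_te^{\eta\xi_t/2}$. We count the steps in five ranges.

1. For $\xi_t<\eta/3$, each step at least halves $\ln(\eta/\xi_t)$, whose initial value is $O(\eta^{-2})$. This range takes $O(\ln\frac1\eta)$ steps.
2. For $\eta/3\le\xi_t<1/A_0$, we have $\xi_{t+1}\ge\xi_t+\eta/3$. This takes at most $3/(A_0\eta)+1$ steps.
3. For $1/A_0\le\xi_t<A_0$, each step increases $\arctan\xi_t$ by $(1+o(1))\eta/2$. This takes at most $(\pi+o(1))/\eta$ steps.
4. For $A_0\le\xi_t<1/\eta$, we have $1/\xi_t-1/\xi_{t+1}\ge\eta/3$. This takes at most $3/(A_0\eta)+1$ steps.
5. For $\xi_t\ge1/\eta$, the variable $\zeta_t=\eta\xi_t/2\ge1/2$ satisfies $\zeta_{t+1}\ge\zeta_te^{\zeta_t}$. After two steps $\zeta_t\ge1$. After at most $\log^*(1/P_{\rm b})$ further steps, $\zeta_t\ge1/P_{\rm b}$.

Letting $A_0\to\infty$ slowly gives $l\le(\pi+o(1))/\eta+\log^*(1/P_{\rm b})$, where the $o(1)$ term does not depend on $P_{\rm b}$. By (15), the ensemble is $\varepsilon$-admissible for a suitable $\eta=(1-o(1))\pi C\varepsilon/(6p)$. ∎

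## 5. Summary and Conclusions

The table collects the results. Here $p=1-C$ and $w=\omega(1-P_{\rm b}/p)$.

| Setting | Number of iterations as $\varepsilon\to0$ |
|---|---|
| BEC, $P_{\rm b}<pL_2$, from [7] | at least $2(\sqrt{pL_2}-\sqrt{P_{\rm b}})^2/(C\varepsilon)$ |
| BEC, any fixed target | minimum asymptotic to $4pw/(C\varepsilon)$ |
| Any other MBIOS channel, fixed target | at least $c/\varepsilon$, with $c>4pw/C$ |
| BEC, target tending to zero | minimum $\log^*(1/P_{\rm b})+\kappa p/(C\varepsilon)$, with $4-o(1)\le\kappa\le6+o(1)$ |

For a fixed target on the BEC, the leading term is now determined, and attaining it costs nothing in the leading term of the graph density.

Some questions remain open. When the target decreases with $\varepsilon$, we have not determined the coefficient $\kappa$ in the last row. For non-erasure channels, Theorem 3 is only a lower bound, and we do not prove that $O(1/\varepsilon)$ iterations suffice. We have also not determined the optimal constants for the repeat-accumulate families studied in [7].

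## Appendix I. Proof of Lemma 2

Let $\varphi(z)=z^{d/2}$, so that $f=\varphi^2$, and put $a_t=z_t-z_{t-1}$. Since $\varphi$ is convex,

$$B_t-(u_t-u_{t-1})^2=2u_{t-1}\bigl(u_t-u_{t-1}-\varphi'(z_{t-1})a_t\bigr)\ge0 .$$

This proves (9).

Let $g_t=f''(z_{t-1})$. As $f''$ is nondecreasing, we have $B_t\ge g_ta_t^2/2$, $Q_t\ge g_ta_ta_{t+1}$ and $g_{t+1}\ge g_t$. The last inequality implies $\sum_{t\ge1}g_ta_t^2\ge\sum_{t\ge1}g_ta_{t+1}^2$. Therefore

$$S\ge\frac14\sum_{t\ge1}g_t(a_t^2+a_{t+1}^2)+\frac12\sum_{t\in\mathcal G}g_ta_ta_{t+1}\ge\frac14\sum_{t\in\mathcal G}g_t(a_t+a_{t+1})^2 .$$

By the Cauchy–Schwarz inequality,

$$2\sqrt{lS}\ge\sum_{t\in\mathcal G}\sqrt{g_t}\,(z_{t+1}-z_{t-1}). \tag{I.1}$$

Now $\sqrt{f''}=2\sqrt{1-1/d}\;\varphi'$. With $e_t=u_{t+1}-u_{t-1}$, the inequalities $z-1\ge\ln z\ge1-1/z$ give

$$\varphi'(z_{t-1})(z_{t+1}-z_{t-1})\ge u_{t-1}\ln\frac{u_{t+1}}{u_{t-1}}\ge e_t-\frac{e_t^2}{u_{t+1}} . \tag{I.2}$$

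Put $\theta=\sqrt{2S}$. By (9), we have $u_0\le u_1\le\theta$ and $\sum_te_t^2\le4S$. If $u_{l-1}\le\theta$, then (10) is immediate.

Otherwise, let $t_0\ge1$ be the least index with $u_{t_0+1}>\theta$. Then $t_0<l$ and $u_{t_0-1}\le u_{t_0}\le\theta$. Summing the right-hand side of (I.2) over $t\in\mathcal G$ with $t\ge t_0$ gives at least

$$\sum_{t=t_0}^{l-1}e_t-\Sigma-\frac{4S}\theta\ \ge\ 2u_{l-1}-2\theta-\Sigma-\frac{4S}\theta\ \ge\ 2u_{l-1}-\Sigma-6\sqrt S .$$

The omitted terms of (I.1) are nonnegative. Substitution in (I.1) proves (10). ∎

## Appendix II. Proof of Lemma 3

For a symmetric law $\mathsf x$ and real $\nu$, define

$$\hat{\mathsf x}(\nu)=\mathbb E\,e^{-(1/2-i\nu)\ell}=\mathbb E\,\frac{\cos\nu\ell}{\cosh(\ell/2)},$$

where $\ell=\infty$ contributes zero. This transform is multiplicative under $\circledast$, and $|\hat{\mathsf x}(\nu)|\le\hat{\mathsf x}(0)=\mathbb E\sqrt{1-U^2}$.

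The function $\ell\mapsto\cosh(\ell/2)\,h_2(1/(1+e^\ell))$ is an even Schwartz function. Fourier inversion thus gives a fixed Schwartz function $k$ such that, for all $\mathsf x$,

$$H(\mathsf x)=\int k(\nu)\,\hat{\mathsf x}(\nu)\,d\nu .$$

The transform $\hat{\mathsf x}(\nu)$ is the mean of $G_\nu(U)=\sqrt{1-U^2}\cos(2\nu\operatorname{artanh}U)$. Direct differentiation gives

$$G_\nu''(U)=-(1+4\nu^2)(1-U^2)^{-3/2}\cos(2\nu\operatorname{artanh}U).$$

The two functions $(1+4\nu^2)G_0\pm G_\nu$ are therefore concave. They are also even, and hence nonincreasing on $[0,1]$. Since $\mathsf y_{t-1}$ is degraded with respect to $\mathsf y_t$, it follows that

$$|\hat{\mathsf y}_t(\nu)-\hat{\mathsf y}_{t-1}(\nu)|\le(1+4\nu^2)(v_t-v_{t-1}).$$

Every mixture of $\mathsf y_{t-1}$ and $\mathsf y_t$ has a transform of modulus at most $1-v_{t-1}<1$. Differentiating under the integral gives

$$|\phi_t'''(s)|\le L'''(1-v_{t-1})\,(v_t-v_{t-1})^3\int|k(\nu)|(1+4\nu^2)^3\,d\nu .$$

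By (4), the right-hand side is at most an absolute constant times $((v_t-v_{t-1})/v_{t-1})^3$. Finally, the trapezoidal rule applied to $\phi_t'$ gives

$$V_t\ge\tfrac12\bigl(\phi_t'(1)-\phi_t'(0)\bigr)-\tfrac1{12}\max_s|\phi_t'''(s)|,$$

and Lemma 1 completes the proof. ∎
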